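\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\reals}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sH}{\mathsf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bc}{\bm c}
\newcommand{\bv}{\bm v}
\newcommand{\bu}{\bm u}
\newcommand{\bA}{\bm A}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\AUE}{\mathrm{AUE}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Ka}{K_{\mathrm a}}
\newcommand{\hKa}{\widehat K_{\mathrm a}}
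\newcommand{\hW}{\widehat W}

\begin{document}

\title{Many-User Multiple Access with Random User Activity:\\ Exact Minimum Energy at High User Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gaussian multiple access channel with $\mu$ users per channel use, each active with probability $\alpha$ and carrying a fixed payload of $k$ bits. Let $\sH$ be the entropy of one user's activity and message. To reach error rate $\epsilon$, the asymptotic achievability bound of Liu, Pascual Cobo and Venkataramanan needs codeword energy $e^{2\mu(\sH-o(1))}$ as $\mu\to\infty$. We lower this energy by an exponential factor and prove a matching converse for all codes. If $\alpha\le 2^k/(2^k+1)$, and false alarms and active user errors are weighted by a large enough constant depending only on $\alpha$, the minimum energy is $(1+o(1))\,e^{2(1-\epsilon)\mu\sH}/((1-\epsilon)\alpha\mu)$. It is attained by switching off a fraction $\epsilon$ of the users. The converse is a finite-length version of Fano's inequality with no binary entropy term. For the unweighted total error, and for the per-user error probability without random activity, switching users off is not optimal for large $k$: sharing codewords among small groups saves a further exponential factor. For these metrics we show that the optimal exponent is $(1-\epsilon)\sH-\Theta(1/k)$.
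\end{abstract}

\tableofcontents

\section{Introduction}
In the Gaussian multiple access channel (GMAC) with $L$ users and $n$ channel uses, the receiver observes
\begin{equation}\label{eq:gmac}
\by=\sum_{\ell=1}^L\bc_\ell(W_\ell)+\bz,\qquad \bz\sim\mathcal N_n(\bm 0,\bm I).
\end{equation}
Here $W_\ell\in\{0,1,\dots,M\}$ is the state of user $\ell$, where $M=2^k$ and $k\ge1$ is the payload. State $0$ means that the user is silent. The codewords satisfy $\bc_\ell(0)=\bm0$ and $\|\bc_\ell(w)\|^2\le E$, so that $E_b/N_0=E/(2k)$. The states are independent, with law
\[
p_0=1-\alpha,\qquad p_w=\rho:=\alpha/M\quad(1\le w\le M).
\]
In the many-user regime \cite{polyanskiy}, $L,n\to\infty$ with $L/n\to\mu$, while $k$, $\alpha$ and $E$ stay fixed. The problem is to find the least energy that meets a target error rate $\epsilon$. Our answers involve the entropy $\sH$ of $W_\ell$ and the entropy per active user:
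\begin{equation}\label{eq:lambda}
\sH=h(\alpha)+\alpha\ln M,\qquad
\lambda=\frac{\sH}{\alpha}=\ln\frac1\rho+g(\alpha),\qquad
g(\alpha)=\frac{1-\alpha}{\alpha}\ln\frac1{1-\alpha}.
\end{equation}
Here $h$ is the binary entropy, and $g$ decreases from $1$ to $0$ on $[0,1]$.

The best asymptotic achievability bound known to us for this model is due to Liu, Pascual Cobo and Venkataramanan \cite[Theorem 2]{liu}. It uses spatially coupled Gaussian codebooks and approximate message passing (AMP). At high density this scheme decodes either almost all users or almost none, and its energy grows like $e^{2\mu\sH}$ whatever the target $\epsilon<1-1/M$. The converse from Fano's inequality loses a term of order $\epsilon\ln(1/\epsilon)$ per user. Thus the known bounds are apart by a factor exponential in $\mu$. We show that neither is tight and determine the limit.

\subsection{Main Contributions}
We use two combinations of the probabilities of missed detection (MD), false alarm (FA) and active user error (AUE):
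\[
P_\tot=\max\{p_\MD,p_\FA\}+p_\AUE,\qquad P_\theta=p_\MD+\theta\,(p_\FA+p_\AUE),\quad\theta\ge1 .
\]
The first is the total error of \cite{liu}. The second charges more for outputting a wrong message than for a miss. Let $E^*_\tot$ and $E^*_\theta$ be the minimum energies over all codes.

\begin{enumerate}[i)]
\item Theorem \ref{thm:ach} improves \cite[Theorem 2]{liu} by a factor exponential in $\mu$. Its first scheme switches off a fraction $\epsilon$ of the users. Its second lets those users share a few codewords, and is exponentially better again under $P_\tot$ for large $k$. Both use AMP decoding.

\item Theorems \ref{thm:sharp} and \ref{thm:free} are converses for every code and every $n$ and $L$. Theorem \ref{thm:sharp} says that a code with weighted error rate $\epsilon$ conveys at least $(1-\epsilon)L\sH$ nats, with no correction term. Theorem \ref{thm:free} puts no constraint on false alarms, and loses only $O(1/k)$ nats per user and $O(1)$ nats per channel use.

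\item Theorem \ref{thm:energy} combines these bounds. For $\alpha\le M/(M+1)$ and $\theta\ge\theta_0(\alpha)$,
\begin{equation}\label{eq:main}
E^*_\theta=(1+o(1))\,E_0\quad\text{as }\mu\to\infty,\qquad\text{where}\quad
E_0:=\frac{e^{2(1-\epsilon)\mu\sH}}{(1-\epsilon)\alpha\mu}.
\end{equation}
The payload and the error rate are fixed here. The condition on $\alpha$ says that silence is at least as likely as any one message, and it holds for every $k$ when $\alpha\le2/3$. For $P_\tot$ we determine the exponent up to the constant in a $1/k$ term, for all $\alpha\in(0,1]$.
\end{enumerate}
Table \ref{tab:summary} compares the exponents.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Result & Metric & $\frac1{2\mu}\ln E$ as $\mu\to\infty$\\ \hline
Achievability \cite[Theorem 2]{liu} & either & at least $\sH$\\ \hline
Fano converse, $\alpha=1$ \cite{polyanskiy,zadik} & $P_\tot$ & $(1-\epsilon)\sH-h(\epsilon)$\\ \hline
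Optimum, Theorem \ref{thm:energy}(a) & $P_\theta$, $\theta\ge\theta_0(\alpha)$ & $(1-\epsilon)\sH$\\ \hline
Optimum, Theorem \ref{thm:energy}(b) & $P_\tot$ & $(1-\epsilon)\sH-\Theta(1/k)$\\ \hline
\end{tabular}
\caption{Growth rate of the energy with the user density.}
\label{tab:summary}
\end{table}

\subsection{Related Work}
\paragraph{Many-user bounds} For $\alpha=1$, achievability and converse bounds were obtained by Polyanskiy \cite{polyanskiy} and by Zadik, Polyanskiy and Thrampoulidis \cite{zadik}. Spatial coupling was applied to this problem by Hsieh, Rush and Venkataramanan \cite{hsieh} and by Kowshik \cite{kowshik}, and extended to random activity in \cite{liu}. We use the coding theorem of \cite{hsieh} as a black box. The idea of sharing codewords comes from unsourced random access \cite{polyanskiy}, although our receiver must name the senders. Regimes with growing payloads are studied in \cite{chen,ravi}.

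\paragraph{Linear lossy compression} Massey \cite{massey} asked whether the best $\mathbb F_2$-linear lossy compressor of a Bernoulli source compresses some coordinates losslessly and discards the rest. Ancheta \cite{ancheta} proved this for unbiased bits, and Wu \cite{wu} recently proved it for every bias. Our first scheme is the same time-sharing strategy, and Theorem \ref{thm:sharp} is a counterpart of these results for real sums observed in Gaussian noise. In our setting the posterior is not supported on an affine subspace over a finite field, and the proof is different.

\paragraph{Functional inequalities} The effect of revealing one coordinate on an estimation error is central to the analysis of Reed--Muller codes by Kudekar et al.\ \cite{kudekar} and by Reeves and Pfister \cite{reeves}. The latter bound a variance by such effects through the Efron--Stein inequality, and we borrow this idea. Liu, van Handel and Verd\'u \cite{lhv} sharpened Fano's inequality for block errors by semigroup methods. Our converses concern per-user errors and rely on the additive form of \eqref{eq:gmac}.

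\subsection{Performance Metrics}
A decoder, possibly randomized, outputs $\hW_\ell\in\{0,\dots,M\}$ for each user. Define the events
\[
\MD_\ell=\{W_\ell\ne0,\ \hW_\ell=0\},\quad
\FA_\ell=\{W_\ell=0,\ \hW_\ell\ne0\},\quad
\AUE_\ell=\{W_\ell\ne0,\ \hW_\ell\notin\{0,W_\ell\}\},
\]
and let $N_\MD,N_\FA,N_\AUE$ count them. Let $\Ka$ and $\hKa$ be the true and declared numbers of active users. As in \cite{liu}, with $0/0=0$,
\[
p_\MD=\E\frac{N_\MD}{\Ka},\qquad p_\FA=\E\frac{N_\FA}{\hKa},\qquad p_\AUE=\E\frac{N_\AUE}{\Ka}.
\]
Since $\E|\Ka-\alpha L|\le\sqrt L$ and $\hKa\le L$, we have
\begin{equation}\label{eq:counts}
\E N_\MD\le\alpha Lp_\MD+\sqrt L,\qquad \E N_\AUE\le\alpha Lp_\AUE+\sqrt L,\qquad \E N_\FA\le Lp_\FA .
\end{equation}
For $\epsilon\in(0,1)$, $E^*_\theta$ is the infimum of all $E$ for which some sequence of codes with $L/n\to\mu$ has $\limsup P_\theta\le\epsilon$. We define $E^*_\tot\le E^*_\theta$ in the same way. For $\alpha=1$, $P_\tot$ is the per-user probability of error of \cite{polyanskiy}.

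\paragraph*{Notation} Information is measured in nats, and $\KL$ is relative entropy. We write $[L]=\{1,\dots,L\}$, $x^+=\max\{x,0\}$ and $W_S=(W_\ell)_{\ell\in S}$. For a random variable $\xi\ge0$, $\Ent(\xi)=\E[\xi\ln\xi]-\E\xi\ln\E\xi$. Sums over $w$ run over $[M]$ unless stated otherwise. The positive constants $c,C$ may change between lines and never depend on $n$, $L$, $\mu$ or the code.

\section{Asymptotic Achievability Bounds}

\subsection{Group Coding and AMP Decoding}
Fix vectors $\bu(0)=\bm0,\bu(1),\dots,\bu(M)$ of norm at most one, and divide the users into groups of a fixed size. Let $\bA=[\bA_1,\bA_2,\dots]$ be a spatially coupled Gaussian matrix as in \cite{hsieh}, with one section $\bA_i$ per group and columns of unit expected squared norm. A user of group $i$ in state $w$ sends $\sqrt E\bA_i\bu(w)$. Then
\[
\by=\sqrt E\sum_i\bA_i\bv_i+\bz,\qquad \bv_i=\sum_{\ell\text{ in group }i}\bu(W_\ell).
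\]
The $\bv_i$ are i.i.d.\ copies of a finitely supported vector $\bv$, which we assume is not constant. The receiver can subtract the mean, so we take $\bv$ to be centered in the analysis. Let $\sigma_v^2=\E\|\bv-\E\bv\|^2$, and let $\nu$ be the number of groups per channel use.

Let $\mathcal I(s)$ and $P_e(s)$ be the mutual information and the minimum error probability when $\sqrt s\,\bv$ is observed in standard Gaussian noise. The potential function is
\begin{equation}\label{eq:potential}
\cF_\nu(\psi)=\mathcal I(E/\tau)+\frac1{2\nu}\Big[\ln\tau-\frac{\nu\psi}{\tau}\Big],\qquad \tau=1+\nu\psi,\quad 0\le\psi\le\sigma_v^2E .
\end{equation}

\begin{lem}[{\cite[Theorem 2]{hsieh}}]\label{lem:hrv}
Suppose that, for every density in a right neighborhood of $\nu$, all minimizers of the potential satisfy $E/\tau\ge\bar s$. Then for each $s<\bar s$ there are a base matrix and a number of AMP iterations for which the limiting fraction of wrongly decoded $\bv_i$ is almost surely at most $P_e(s)$.
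\end{lem}

Each $\|\bA_i\bu(w)\|^2$ concentrates exponentially around $\|\bu(w)\|^2$. By a union bound, all codewords have energy at most $E+o(1)$ with probability tending to one. Hence a deterministic $\bA$ meets both this energy bound and the error bound in expectation. The scheme of \cite[Theorem 2]{liu} is the case of singleton groups and orthonormal $\bu(1),\dots,\bu(M)$.

\subsection{Asymptotic Error Analysis}
\begin{lem}[Energy needed to decode the group sums]\label{lem:sums}
There are $c,C>0$, depending on the law of $\bv$, such that for all large $\nu$ the limiting fraction of wrongly decoded $\bv_i$ can be made at most $e^{-c\nu}$ whenever
$E\ge(\nu\sigma_v^2)^{-1}\exp\{2\nu H(\bv)+C/\nu\}$.
\end{lem}
\begin{proof}
Put $s=E/\tau$ and $t=\nu\sigma_v^2s$. Since $\nu\psi\le\tau$,
\begin{equation}\label{eq:potlower}
2\nu\big(\cF_\nu(\psi)-H(\bv)\big)\ge2\nu\,\mathcal I(s)-\ln t-1+C/\nu .
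\end{equation}
As $s\to0$ we have $\mathcal I(s)=\sigma_v^2s/2+O(s^2)$. Choose $s_0>0$ with $\mathcal I(s)\ge3\sigma_v^2s/8$ on $[0,s_0]$, and consider three cases.
\begin{itemize}
\item If $t\le4$, the right side of \eqref{eq:potlower} is at least $t-\ln t-1+(C-O(1))/\nu$, which is positive for large $C$.
\item If $t\ge4$ and $s\le s_0$, it is at least $\frac34t-\ln t-1>0$.
\item If $s_0\le s\le\nu$, it is at least $2\nu\mathcal I(s_0)-O(\ln\nu)>0$.
\end{itemize}
Since $\cF_\nu(0)\le H(\bv)$, every minimizer has $s>\nu$. After increasing $C$, the same holds at all densities in $[\nu,\nu+1/\nu]$. Now apply Lemma \ref{lem:hrv}, noting that $P_e(s)$ decays exponentially in $s$.
\end{proof}

\begin{thm}[Asymptotic achievability bounds]\label{thm:ach}
Fix $\alpha\in(0,1]$ and $\epsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item For every $k\ge1$ and $\theta\ge1$, $E^*_\theta\le(1+O(1/\mu))E_0$ as $\mu\to\infty$.
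\item For every $k\ge k_0(\alpha,\epsilon)$ and all sufficiently large $\mu$,
\[
\frac1{2\mu}\ln E^*_\tot\le(1-\epsilon)\sH-\frac{\epsilon}{42(\lambda+3)} .
\]
\end{enumerate}
\end{thm}
\begin{proof}
We design for error rate $\epsilon'=\epsilon-\mu^{-2}$, assuming the $\bv_i$ are decoded correctly. The decoding errors in Lemma \ref{lem:sums} change each limiting error probability by $O(e^{-c\mu})$, so the target $\epsilon$ is met.

(a) A fraction $\epsilon'$ of the users always send $\bm0$ and are always declared silent. The others form singleton groups, with $\bu(1),\dots,\bu(M)$ the unit vertices of a regular simplex centered at the origin. Then $H(\bv)=\sH$, $\sigma_v^2=\alpha$ and $\nu=(1-\epsilon')\mu$, and Lemma \ref{lem:sums} gives the claim.

(b) Let $M_0=\lfloor1/(21(\lambda+3)\rho)\rfloor$, $a=M_0\rho$ and $\omega=21a$. For large $k$ we have $M_0\le M$ and $\frac1{2(\lambda+3)}\le\omega\le\frac1{\lambda+3}$. Put a fraction $\varphi$ of the users into groups of $21$. For these users, let $\bu(1),\dots,\bu(M_0)$ be orthonormal and let $\bu(w)=\bm0$ for $w>M_0$. If a group sum equals a single nonzero $\bu(w)$, the decoder outputs $w$ for \emph{all} members of the group. Otherwise it declares all of them silent.

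The first case has probability $q=\omega(1-a)^{20}\ge\omega(1-\omega)$. It delivers exactly one message, whose sender is uniform over the group given $\bv$. Also $H(\bu(W_\ell))=a\ln\frac1\rho+(1-a)\ln\frac1{1-a}\le a(\lambda+1)$. As $\ln21>3$, we get $H(\bv)\le\omega(\lambda+1)-3q$, and so
\[
H(\bv)-\lambda q\le\omega(\lambda+1)-\omega(1-\omega)(\lambda+3)\le-\omega .
\]
The remaining users are coded in singleton groups as in (a). Take $\varphi=\epsilon'/(1-q/(21\alpha))\ge\epsilon'$, so that $p_\MD+p_\AUE\to\epsilon'$. In the limit,
\[
p_\FA\le\frac{\varphi q}{(1-\varphi)\alpha},\qquad p_\MD\ge\varphi\Big(1-\frac q\alpha\Big).
\]
For large $k$, $q$ is small, so $\varphi<1$ and $p_\FA<p_\MD$. Thus $P_\tot\to\epsilon'$. The entropy to be conveyed per user is
\[
\mathsf R=(1-\varphi)\sH+\frac{\varphi}{21}H(\bv)\le(1-\epsilon')\sH-\frac{\varphi\omega}{21}.
\]
Divide the channel uses between the two classes of users in proportion to their entropies. Both classes then have $\nu H(\bv)=\mu\mathsf R$. By Lemma \ref{lem:sums}, energy $O(\mu^{-1})e^{2\mu\mathsf R}$ suffices.
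\end{proof}

\paragraph{Comparison with the earlier bound} Fix $\delta>0$, let $E\le e^{2\mu(\sH-\delta)}$, and let $s=E/\tau\le E$ correspond to a minimizer of the Bayes potential in \cite[Theorem 2]{liu}. We claim that $s\to0$ as $\mu\to\infty$. This is clear if $E\le1/\mu$. Otherwise, the largest admissible $\psi$ has $E/\tau$ of order $1/\mu$, and comparing the two potential values gives
\[
\mathcal I(s)\le\frac{\ln s}{2\mu}+O\Big(\frac{\ln\mu}{\mu}\Big)\le\sH-\delta+o(1).
\]
Since $\mathcal I(\infty)=\sH$, $s$ is bounded, and the first inequality then forces $s\to0$. The same argument applies to the marginal potential of \cite{liu}, for which $\mathcal I(\infty)$ becomes $Mh(\rho)\ge\sH$. When $s\to0$, the bounds of \cite{liu} on $p_\MD$ and $p_\AUE$ sum to at least $1-1/M-o(1)$. So for $\epsilon<1-1/M$, Theorem \ref{thm:ach} saves a factor of at least $e^{2\mu(\epsilon\sH-o(1))}$ in energy.

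\section{Finite-Length Converse Bounds}

\subsection{Lower Bounds on the Mutual Information}
The next two theorems hold for arbitrary codebooks, with no energy constraint.

\begin{thm}[Sharp Fano inequality for the GMAC]\label{thm:sharp}
For every $\alpha\in(0,1)$ there is $\theta_1=\theta_1(\alpha)\ge1$ with the following property. For every $k\ge1$ with $\alpha\le M/(M+1)$ there is $\eta=\eta(k,\alpha)>0$ such that, for all $n$, $L$, codebooks and decoders,
\begin{equation}\label{eq:sharp}
I(W_{[L]};\by)\ge\sH\sum_{\ell=1}^L\Big(\gamma_\ell+\eta\,\gamma_\ell\ln\frac1{\gamma_\ell}\Big),\qquad
\gamma_\ell=\Big(1-\frac{\prob(\MD_\ell)+\theta_1\prob(\FA_\ell\cup\AUE_\ell)}{\alpha}\Big)^+ .
\end{equation}
In particular, $H(W_{[L]}\mid\by)\le\lambda\,\E[N_\MD+\theta_1(N_\FA+N_\AUE)]$.
\end{thm}

\begin{thm}[Unconstrained false alarms]\label{thm:free}
For every $\alpha\in(0,1]$ there is $C=C(\alpha)$ such that, for all $k$, $n$, $L$, codebooks and decoders,
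\[
H(W_{[L]}\mid\by)\le\lambda\,\E[N_\MD+N_\AUE]+CL/k+3n .
\]
\end{thm}
The proofs are given in Sections \ref{sec:sharp} and \ref{sec:free}.

\paragraph*{Remarks}
\begin{enumerate}
\item Theorem \ref{thm:sharp} is false for general channels. A channel that replaces each message by silence with probability $\epsilon$ has no false alarms or active user errors. Yet its equivocation per user is $\epsilon\sH+\alpha\epsilon\ln(1/\epsilon)-O(\epsilon)$. The theorem shows that no code on the GMAC behaves like this channel.
\item The term $\gamma_\ell\ln(1/\gamma_\ell)$ vanishes only at $0$ and $1$. So a code that conveys little more than $\sH\sum_\ell\gamma_\ell$ nats must serve most users either almost always or almost never. This gives the prefactor in \eqref{eq:main}.
\item By Theorem \ref{thm:ach}(b), the order $1/k$ in Theorem \ref{thm:free} cannot be improved.
\end{enumerate}

\subsection{The Minimum Energy}
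\begin{thm}[Minimum energy at high user density]\label{thm:energy}
Fix $\epsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item Let $0<\alpha\le M/(M+1)$ and $\theta\ge\theta_0(\alpha):=\theta_1(\alpha)/\alpha$. Then $E^*_\theta\ge(e^{2(1-\epsilon)\mu\sH}-1)/(\alpha\mu)$ for every $\mu>0$, and
\[
E^*_\theta=\Big(1+O\Big(\frac1{\ln\mu}\Big)\Big)\frac{e^{2(1-\epsilon)\mu\sH}}{(1-\epsilon)\alpha\mu}\qquad\text{as }\mu\to\infty .
\]
\item Let $\alpha\in(0,1]$. There are $c,C>0$, depending only on $\alpha$, such that for all $k\ge k_0(\alpha,\epsilon)$ and all sufficiently large $\mu$,
\[
(1-\epsilon)\sH-\frac Ck\le\frac1{2\mu}\ln E^*_\tot\le(1-\epsilon)\sH-\frac{c\,\epsilon}k .
\]
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds are given by Theorem \ref{thm:ach}. For the lower bounds, note that if only the users in $S$ are present, the mutual information is at most
\begin{equation}\label{eq:cap}
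\tfrac n2\ln\big(1+\alpha E|S|/n\big).
\end{equation}
Taking $S=[L]$ and using \eqref{eq:counts} and Theorem \ref{thm:free} gives $\ln(1+\alpha\mu E^*_\tot)\ge2\mu[(1-\epsilon)\sH-C/k]-6$. This proves (b), after increasing $C$.

For (a), take codes with $\limsup P_\theta\le\epsilon$. By \eqref{eq:counts}, $\sum_\ell\gamma_\ell\ge(1-\epsilon)L-o(L)$, so \eqref{eq:sharp} and \eqref{eq:cap} give the first claim. For the second we may assume $E\le E_0$ and $\mu>1$. Then $I(W_{[L]};\by)\le(1-\epsilon)L\sH+Cn$ for large $n$, and \eqref{eq:sharp} implies
\[
\sum_\ell\gamma_\ell\le(1-\epsilon)L+Cn,\qquad \sum_\ell\gamma_\ell\ln\frac1{\gamma_\ell}\le Cn .
\]
Let $S=\{\ell:\gamma_\ell\ge\mu^{-1/2}\}$. Using $1-\gamma\le\ln(1/\gamma)$, we obtain
\[
|S|\le(1-\epsilon)L+Cn\sqrt\mu,\qquad \sum_{\ell\in S}\gamma_\ell\ge(1-\epsilon)L-\frac{Cn}{\ln\mu}.
\]
A receiver that hears only the users in $S$ can simulate the others, and so attains the same $\gamma_\ell$ for $\ell\in S$. Applying \eqref{eq:sharp} and \eqref{eq:cap} to this smaller system gives
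\[
\ln\big(1+(1-\epsilon)\alpha\mu E\,(1+C\mu^{-1/2})\big)\ge2(1-\epsilon)\mu\sH-\frac{C}{\ln\mu}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
We compare the equivocation with a Bayes risk, over all subsets of users and all smaller noise levels. The excess term in Fano's inequality is positive only when a user's errors depend on the other users or on the noise. In that case, log-Sobolev inequalities show that removing users or noise reduces the risk by more than the excess. A maximum principle turns this local statement into \eqref{eq:sharp}.

\subsection{Preliminaries}\label{sec:prelim}
For $S\subseteq[L]$ and $s\in(0,1]$, define
\[
\by_{S,s}=\sum_{\ell\in S}\bc_\ell(W_\ell)+\sqrt s\,\bz,\qquad
\cH(S,s)=H(W_S\mid\by_{S,s}),\qquad H_\ell=H(W_\ell\mid\by_{S,s}).
\]
A known codeword can be subtracted, so the chain rule gives
\begin{equation}\label{eq:chain}
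\cH(S,s)-\cH(S\setminus\{\ell\},s)=H_\ell .
\end{equation}

\begin{lem}[Dependence on the noise level]\label{lem:noise}
Let $(U_\ell)_{\ell\in S}$ be finitely valued randomized functions of $\by_{S,s}$, generated independently given $\by_{S,s}$. Put $\bar H_\ell=H(W_\ell\mid U_\ell)+I(\bz;U_\ell\mid W_S)$. Then
$s\,\partial_s\cH\le2\big(\sum_{\ell\in S}\bar H_\ell-\cH\big)$.
\end{lem}
\begin{proof}
Write $W=W_S$, $U=(U_\ell)$ and $\by=\by_{S,s}$. Draw $W'$ from the posterior, independently of $(W,U)$ given $\by$. Let $\bz'$ be the noise vector that produces $\by$ from $W'$, and put $m=\frac12\E\|\bz-\bz'\|^2$. The I-MMSE formula \cite{gsv} states that $s\,\partial_s\cH=m/2$.

Since $\bz'$ and $\bz$ have the same law, $m=\E\langle\bz,\bz-\bz'\rangle$. The vector $\bz-\bz'$ is a function of $(W,W')$. The squared norm of the mean of any law is at most twice its relative entropy from the standard Gaussian, so $\E\|\E[\bz\mid W,W']\|^2\le2I(\bz;W'\mid W)$. Cauchy--Schwarz now gives $m\le4I(\bz;W'\mid W)$. Finally,
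\begin{align*}
I(\bz;W'\mid W)&\le I(\bz;U\mid W)+H(W'\mid W,U)-H(W'\mid\by)\\
&\le I(\bz;U\mid W)+H(W\mid U)-\cH\le\sum_\ell\bar H_\ell-\cH .
\end{align*}
Here we used that $(W',U)$ has the law of $(W,U)$, and that the $U_\ell$ are independent given $(W,\bz)$.
\end{proof}

In the rest of this section, $\rho\le1/3$ is the smallest atom of the prior, $\lambda\ge\ln3$, and $g=g(\alpha)>0$. We use the following standard facts \cite[Chapters 4 and 5]{blm}. The functional $\Ent$ is subadditive. On a product space it is at most the sum of its expected values in the individual coordinates. For Lipschitz $f$, Gross's inequality gives $\Ent(f(\bz)^2)\le2\E\|\nabla f(\bz)\|^2$. For functions of one state $W_j$,
\begin{equation}\label{eq:lsi}
\Ent(\xi)\le\ln(1/\rho)\,\E\xi,\qquad \Ent(f^2)\le\Lambda\Var(f),\qquad \Lambda:=\frac{\ln(1/\rho-1)}{1-2\rho}\in[2,3\lambda].
\end{equation}
The first bound holds because $\xi\le\E\xi/\rho$. The second is \cite[Theorem A.1]{dsc}.

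\subsection{A Bayes Risk}
Let $D\ge3$ and $K\ge2$ be constants, to be chosen in terms of $\alpha$ alone. Put
\[
b(t)=t-1+e^{-t},\qquad A=\lambda/b(D)\ge\lambda/D,\qquad \Theta=K(e^D-1).
\]
For each message of each user, the receiver reports a level of doubt $F\in[0,1]$. It pays
\[
\mathsf L_1(F)=A\,b(DF)\ \text{ if the message was sent},\qquad
\mathsf L_0(F)=A\Theta(e^{-DF}-e^{-D})\ \text{ otherwise}.
\]
If the message has posterior probability $x$, differentiation gives the optimal report and its expected loss:
\begin{equation}\label{eq:phi}
F(x)=\min\Big\{1,\frac1D\ln\Big(1+\Theta\frac{1-x}x\Big)\Big\},\qquad
\phi(x)=\lambda x\Big[1-\frac{b\big(D(1-F(x))\big)}{b(D)}\Big].
\end{equation}
Thus $F(x)=1$ exactly when $x\le x_*:=K/(K+1)$. Convexity of $b$ and of the exponential gives
\begin{equation}\label{eq:calib}
\lambda xF(x)\le\phi(x)\le\lambda x\ \text{ for all }x,\qquad K(1-x)\le xF(x)\ \text{ for }x\ge x_* .
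\end{equation}
The regret of a report $F$ is $\reg(x;F)=x\mathsf L_1(F)+(1-x)\mathsf L_0(F)-\phi(x)$.

\begin{lem}[Regret bounds]\label{lem:regret}
For all $x,F\in[0,1]$,
\[
\reg(x;F)\ge Ax\,b\big(D(F-F(x))\big),\qquad
\reg(x;F)\ge\lambda\Big[x+\frac K2(1-x)\Big](F-F(x))^2 .
\]
\end{lem}
\begin{proof}
Let $x\ge x_*$ and $t=D(F-F(x))$. The identity $x+\Theta(1-x)=xe^{DF(x)}$ gives $\reg(x;F)=Ax\,b(t)$. The function $\beta(t)=b(t)/t^2=\int_0^1(1-r)e^{-rt}\,dr$ is convex and decreasing, and
\[
\frac{D|\beta'(D)|}{\beta(D)}=2-\frac{Db'(D)}{b(D)}\ge2-\frac D{D-1}\ge\frac12 .
\]
As $D-t\ge DF(x)$, it follows that $\beta(t)\ge\beta(D)(1+F(x)/2)$. The second bound now follows from $AD^2\beta(D)=\lambda$ and \eqref{eq:calib}.

On $[0,x_*]$ both sides of both bounds are affine in $x$, so it remains to check $x=0$. There $\reg(0;F)=\mathsf L_0(F)\ge A\Theta e^{-D}D(1-F)\ge\frac12\lambda K(1-F)$.
\end{proof}

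Fix $(S,s)$ and $\ell\in S$. Let $x_w=\prob(W_\ell=w\mid\by_{S,s})$ and $F_w=F(x_w)$ for $w\in[M]$. Since $x_*>1/2$, at most one $F_w$ is less than $1$. Define
\[
R_\ell(S,s)=\sum_w\E\phi(x_w)\in[0,\sH],\quad
\cD_\ell=\sum_{j\in S\setminus\{\ell\}}\big[R_\ell(S,s)-R_\ell(S\setminus\{j\},s)\big],\quad
\cG_\ell=s\,\partial_sR_\ell .
\]
Until Section \ref{sec:max} we drop the index $\ell$ from $R_\ell,\cD_\ell,\cG_\ell$ and $W_\ell$. A subscript $v$ or $w$ on $\E$, $\prob$ or $\Ent$ denotes conditioning on that value of $W$.

Let $x_w^j$ and $F_w^j$ be the posterior and the report in the system $S\setminus\{j\}$. They do not depend on $W_j$, and $x^j_w=\prob(W=w\mid\by_{S,s},W_j)$. Hence $\cD=\sum_{j,w}\E\reg(x_w^j;F_w)$, and Lemma \ref{lem:regret} gives
\begin{align}
\cD&\ge\frac\lambda D\sum_{j,w}\rho\,\E_w\,b\big(D(F_w-F^j_w)\big),\label{eq:D1}\\
\cD&\ge\lambda\sum_{j,w}\E\Big[\Big(\ind\{W=w\}+\frac K2\ind\{W\ne w\}\Big)(F_w-F_w^j)^2\Big].\label{eq:D2}
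\end{align}

The conditional densities of $\by_{S,s}$ solve the heat equation in $s$. Integration by parts therefore gives $\partial_s\E\phi(x_w)=-\frac12\E[\phi''(x_w)\|\nabla_{\by}x_w\|^2]$ for smooth $\phi$. Our $\phi$ is $C^1$, and $\phi''(x)=-AD^2xF'(x)^2$ is bounded with one jump, at $x_*$. Moreover $\nabla_{\by}x_w$ is bounded locally uniformly in $s$, and vanishes almost everywhere on $\{x_w=x_*\}$. So the identity extends to our $\phi$ by mollification, and its right side is continuous in $s$. With $\nabla$ the gradient in $\bz$, we get
\begin{equation}\label{eq:G}
\cG=\frac{AD^2}2\sum_w\E\big[x_w\|\nabla F_w\|^2\big]\ge\frac{\lambda D}4\sum_w\E\|\nabla F_w\|^2 .
\end{equation}

For functions $f,\tilde f:[0,1]\to[0,1]$, define
\[
\cE(f,\tilde f)=\sum_w\rho\Ent_w\big(f(F_w)^2\big)+\sum_w\ \sum_{v\in\{0,\dots,M\}\setminus\{w\}}p_v\Ent_v\big(\tilde f(F_w)^2\big).
\]
Suppose both are $B$-Lipschitz. The variance of $f(F_w)$ in the coordinate $W_j$ is at most the mean of $B^2(F_w-F^j_w)^2$, and likewise for $\tilde f$. Tensorization, Gross's inequality, \eqref{eq:lsi}, \eqref{eq:D2} and \eqref{eq:G} then give
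\begin{equation}\label{eq:lip}
\cE(f,\tilde f)\le B^2\Big(\frac\Lambda\lambda\cD+\frac8{\lambda D}\cG\Big).
\end{equation}
We need a version of this bound in which the coefficient of $\cD$ is below one.

\begin{lem}[Choice of test function]\label{lem:test}
Let $\zeta>0$ and $\tilde f(F)=1-F$. If $D$ and $K$ are large enough in terms of $\alpha$ and $\zeta$, there is a random function $f:[0,1]\to[0,1]$ with $f(1)=1$ such that, writing $\langle\cdot\rangle$ for the average over $f$,
\[
\Big\langle f(F)^2\ln\frac e{f(F)^2}\Big\rangle\le\frac{19}{20}\lambda F\quad(0\le F\le1),\qquad
\langle\cE(f,\tilde f)\rangle\le\Big(1-\frac g{2\lambda}\Big)\cD+\frac\zeta\lambda\cG .
\]
\end{lem}
\begin{proof}
If $\Lambda\le\lambda-g/2$, take $f(F)=F$. The first claim holds because $F\ln(e/F^2)\le2e^{-1/2}$ and $\lambda\ge2$. The second follows from \eqref{eq:lip} when $D\ge8/\zeta$.

Since $\Lambda-\ln(1/\rho)\to0$ as $\rho\to0$, this covers all but finitely many $k$ for the given $\alpha$. For each remaining $k$, let $\delta=D^{-1/2}$ and
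\[
f_r(F)=\min\{1,(F-r)^+/\delta\},\qquad r\text{ uniform on }[0,1-\delta].
\]
We have $f_r^2\ln(e/f_r^2)\le\ind\{r<F\}$, whose average is at most $F/(1-\delta)$. This gives the first claim for small $\delta$, because $\frac{19}{20}\ln3>1$. For all real $a,a'$,
\[
\int|f_r(a)^2-f_r(a')^2|\,dr\le|a-a'|,\quad
\int(f_r(a)-f_r(a'))^2\,dr\le\frac{(a-a')^2}\delta,\quad
\int f_r'(a)^2\,dr\le\frac1\delta .
\]
Fix all variables except $W_j$. Let $t=D(F_w-F_w^j)$ and $a=F_w^j+1/D$, and split
\[
f_r(F_w)^2=\big(f_r(F_w)^2-f_r(a)^2\big)^++f_r(\min\{F_w,a\})^2 .
\]
Apply the first bound in \eqref{eq:lsi} to the first term and the second bound to the second term. With $\Ent$ and $\E$ taken over $W_j$, subadditivity gives
\[
\int\Ent\big(f_r(F_w)^2\big)\,dr\le\frac{\ln(1/\rho)}D\,\E(t-1)^++\frac\Lambda{\delta D^2}\,\E\min\{t,1\}^2
\le\frac{\ln(1/\rho)+e\Lambda\delta}D\,\E\,b(t),
\]
since $(t-1)^+\le b(t)$ and $\min\{t,1\}^2\le e\,b(t)$. Now tensorize. Use \eqref{eq:D1} for the terms involving $f$, \eqref{eq:D2} for those involving $\tilde f$, and \eqref{eq:G} for the coordinate $\bz$. This yields
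\[
\langle\cE(f,\tilde f)\rangle\le\Big[\frac{\ln(1/\rho)+e\Lambda\delta}{(1-\delta)\lambda}+\frac{2\Lambda}{K\lambda}\Big]\cD+\frac8{\lambda D}\Big[\frac1{\delta(1-\delta)}+1\Big]\cG .
\]
As $D,K\to\infty$, the two coefficients tend to $1-g/\lambda$ and $0$.
\end{proof}

\subsection{Single-User Bounds}
Define the probability mass of fully doubted true messages, and the mean partial doubt:
\[
T=\sum_w\rho\,\prob_w(F_w=1),\qquad V=\sum_w\rho\,\E_w\big[F_w\ind\{F_w<1\}\big].
\]
By \eqref{eq:calib},
\begin{equation}\label{eq:RTV}
R\ge\lambda(T+V),\qquad \sum_w\prob(W\ne w,\ F_w<1)\le V/K .
\end{equation}

\begin{lem}[Entropy given a decision]\label{lem:decision}
Let $U$ be a randomized function of $\by_{S,s}$, and write $\mathsf h_u=\prob(U=u)H(W\mid U=u)$.
\begin{enumerate}[(1)]
\item If $\prob_w(U=0)\le t_w\le1$ for all $w$, and $\bar T=\rho\sum_wt_w$, then
\[
\mathsf h_0\le\rho\sum_wt_w\ln\frac1{t_w}+\lambda\bar T-\frac12\bar T(\alpha-\bar T).
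\]
\item If $\prob(U=w\mid\by_{S,s})=\tilde f(F_w)^2$ for all $w$, where $\tilde f(1)=0$, then $\sum_w\mathsf h_w\le\cE(0,\tilde f)+3\lambda V/K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Bound the entropy by the cross-entropy against the law proportional to $(1-\alpha,\rho t_1,\dots,\rho t_M)$. These weights dominate the probabilities $\prob(W=v,U=0)$, so
\[
\mathsf h_0\le\sum_w\rho t_w\ln\frac1{\rho t_w}+\Xi(\bar T),\qquad
\Xi(t)=(1-\alpha+t)\ln(1-\alpha+t)-(1-\alpha)\ln(1-\alpha).
\]
We have $\Xi(0)=0$, $\Xi(\alpha)=\alpha g$ and $\Xi''\ge1$ on $[0,\alpha]$. Hence $\Xi(t)\le gt-\frac12t(\alpha-t)$, and the claim follows from \eqref{eq:lambda}.

(2) Let $t_{vw}=\E_v\tilde f(F_w)^2$. The term $v=w$ in $\mathsf h_w$ is at most $\sum_{v\ne w}p_vt_{vw}$, so
\[
\mathsf h_w\le\sum_{v\ne w}p_vt_{vw}\ln\frac e{p_vt_{vw}}\le\sum_{v\ne w}p_v\Big[\Ent_v\big(\tilde f(F_w)^2\big)+(\lambda+2)\prob_v(F_w<1)\Big].
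\]
Here we used $\ln(1/p_v)\le\lambda$ and $\tilde f^2\ln(1/\tilde f^2)\le\ind\{F_w<1\}$. Now sum over $w$ and apply \eqref{eq:RTV}.
\end{proof}

For use in Lemma \ref{lem:noise}, let $U_\ell=w$ with probability $\cos^2(\pi F_w/2)$ for each $w\in[M]$, and let $U_\ell=0$ otherwise. This defines $\bar H_\ell$.

\begin{lem}[Local inequality]\label{lem:local}
The constants $D,K$ can be chosen in terms of $\alpha$ alone so that, for some $\kappa,c>0$ depending only on $(k,\alpha)$, and with $\gamma=1-R/\sH$,
\[
(H_\ell-R-\cD)+\kappa\big(2(\bar H_\ell-R)-\cG\big)\le-c\Big(\cD+\cG+\gamma\ln\frac1\gamma\Big).
\]
\end{lem}
\begin{proof}
\emph{Bound on $H_\ell$.} Let $U=0$ if all $F_w=1$. If $F_w<1$, let $U=w$ with probability $(1-F_w)^2$, and $U=*$ otherwise. Then $\prob(U=*)\le4V$. On this event some $x_w$ exceeds $1-1/K$, so the posterior has entropy at most $h(1/K)+\lambda/K$. Therefore
\[
H_\ell\le\mathsf h_0+\sum_w\mathsf h_w+4V\big(h(1/K)+\lambda/K\big).
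\]
Apply Lemma \ref{lem:decision} with $t_w=\prob_w(F_w=1)$, so that $\bar T=T$. Take $f$ from Lemma \ref{lem:test}, and let $m_w=\E_wf(F_w)^2\le1$. Since $t_w\ln(1/t_w)\le t_w\ln(1/m_w)+m_w-t_w$ and $f(1)=1$,
\[
t_w\ln\frac1{t_w}\le\Ent_w\big(f(F_w)^2\big)+\E_w\Big[\ind\{F_w<1\}f(F_w)^2\ln\frac e{f(F_w)^2}\Big].
\]
Average over $f$, and take $K$ so large that $7/K+4h(1/K)\le1/40$. Lemma \ref{lem:test} and \eqref{eq:RTV} give
\begin{equation}\label{eq:Hbound}
H_\ell-R\le\Big(1-\frac g{2\lambda}\Big)\cD+\frac\zeta\lambda\cG-\frac{\lambda V}{40}-\frac12T(\alpha-T).
\end{equation}

\emph{Bound on $\bar H_\ell$.} Apply Lemma \ref{lem:decision} to $U_\ell$, with $f(F)=\sin(\pi F/2)$, $\tilde f(F)=\cos(\pi F/2)$ and $t_w=\E_wf(F_w)^2$. Both $f^2$ and $f^2\ln(1/f^2)$ are at most $2F$, and the latter vanishes at $F=1$. Hence
\[
H(W\mid U_\ell)\le\lambda T+\cE(f,\tilde f)+6\lambda V .
\]
By Gross's inequality, with $\Ent$ taken over $\bz$ given $W_S$,
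\[
I(\bz;U_\ell\mid W_S)=\sum_{u=0}^M\E\Ent\big(\prob(U_\ell=u\mid\by_{S,s})\big)\le\frac{\pi^2}2\sum_w\E\|\nabla F_w\|^2 .
\]
So by \eqref{eq:G}, \eqref{eq:lip} and \eqref{eq:RTV}, there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{eq:Hbarbound}
\bar H_\ell-R\le C_0\Big(\cD+\frac{\cG}{\lambda D}+\lambda V\Big).
\end{equation}

\emph{Choice of constants.} Set $\zeta=g/(800C_0)$ and $\kappa=4\zeta/\lambda$. Fix $D\ge8C_0$ and $K$ large enough for Lemma \ref{lem:test} and \eqref{eq:Hbound}. They depend only on $\alpha$. Adding $2\kappa$ times \eqref{eq:Hbarbound} to \eqref{eq:Hbound} shows that the left side of the lemma is at most
\[
-\frac g{4\lambda}\cD-\frac\kappa2\cG-\frac{\lambda V}{80}-\frac12T(\alpha-T).
\]

\emph{The term $\gamma\ln(1/\gamma)$.} It remains to show that $\gamma\ln(1/\gamma)\le C(\cD+\cG+V+T(\alpha-T))$, where $C$ may depend on $(k,\alpha)$. By \eqref{eq:phi}, $\gamma$ is the average over $w$ of $\gamma^{(w)}=\E_w\chi(F_w)^2$, where $\chi(F)^2=b(D(1-F))/b(D)$. The function $\chi$ is Lipschitz, with $\chi(0)=1$ and $\chi(1)=0$. It follows that $T\le\alpha(1-\gamma)\le T+CV$, and so
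\[
\alpha^2\gamma(1-\gamma)\le T(\alpha-T)+CV .
\]
If $\gamma\ge1/2$, then $\gamma\ln(1/\gamma)\le2\gamma(1-\gamma)$ and we are done. Otherwise use $\gamma\ge\gamma^{(w)}/M$ and $\chi^2\ln(1/\chi^2)\le CF\ind\{F<1\}$ to get
\[
\gamma\ln\frac1\gamma\le\frac1M\sum_w\gamma^{(w)}\ln\frac1{\gamma^{(w)}}+\gamma\ln M\le C\big(\cE(\chi,0)+V+\gamma(1-\gamma)\big),
\]
and conclude with \eqref{eq:lip}.
\end{proof}

\subsection{The Maximum Principle}\label{sec:max}
For $\eta\in(0,1)$, let $\Psi(\gamma)=\gamma+\eta\gamma\ln(1/\gamma)$, and define
\[
\tilde R_\ell=\sH\big[1-\Psi(1-R_\ell/\sH)\big],\qquad \Delta(S,s)=\cH(S,s)-\sum_{\ell\in S}\tilde R_\ell(S,s).
\]
By Lemma \ref{lem:local}, we can fix $\eta=\eta(k,\alpha)$ so small that in every subsystem
\begin{equation}\label{eq:local}
\big(H_\ell-\tilde R_\ell-(1-\eta)\cD_\ell\big)+\kappa\big(2(\bar H_\ell-\tilde R_\ell)-(1-\eta)\cG_\ell\big)\le0 .
\end{equation}
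The risk $R_\ell$ is nondecreasing in $S$ and $s$. Since $\Psi'\ge1-\eta$, any decrease of $R_\ell$ lowers $\tilde R_\ell$ by at least $1-\eta$ times as much.

Suppose that $\Delta([L],1)>0$. The function $\Delta$ is bounded and continuous in $s$, so $s\Delta(S,s)$ attains a positive maximum at some $(S,s)$ with $s\in(0,1]$. Sum the inequalities $\Delta(S,s)\ge\Delta(S\setminus\{j\},s)$ over $j\in S$. By \eqref{eq:chain}, this gives
\begin{equation}\label{eq:first}
\sum_{\ell\in S}\big(H_\ell-\tilde R_\ell-(1-\eta)\cD_\ell\big)\ge0 .
\end{equation}
Comparison with $(S,s')$ as $s'\uparrow s$ gives $\Delta+s\,\partial_s\cH-(1-\eta)\sum_\ell\cG_\ell\ge0$. By Lemma \ref{lem:noise}, $s\,\partial_s\cH\le2\sum_\ell(\bar H_\ell-\tilde R_\ell)-2\Delta$. Hence
\begin{equation}\label{eq:second}
\sum_{\ell\in S}\big(2(\bar H_\ell-\tilde R_\ell)-(1-\eta)\cG_\ell\big)\ge\Delta>0 .
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} contradict \eqref{eq:local}. So $\Delta([L],1)\le0$, that is,
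\[
I(W_{[L]};\by)\ge\sH\sum_\ell\Psi\big(1-R_\ell([L],1)/\sH\big).
\]
Any decoder defines reports $\ind\{\hW_\ell\ne w\}$. We have $\mathsf L_1(0)=\mathsf L_0(1)=0$, $\mathsf L_1(1)=\lambda$ and $\mathsf L_0(0)\le\lambda Ke^D$. As $R_\ell$ is the minimum risk,
\[
R_\ell([L],1)\le\lambda\big[\prob(\MD_\ell)+(1+Ke^D)\prob(\FA_\ell\cup\AUE_\ell)\big].
\]
Since $\Psi$ is increasing, \eqref{eq:sharp} holds with $\theta_1=1+Ke^D$. \qed

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}
In this section $\alpha\in(0,1]$, and constants depend only on $\alpha$. By increasing $C$ we may assume that $k$ is large. Note that $\ln M\le\lambda\le\ln M+C$.

\subsection{Preliminaries}
When false alarms are free, an undecodable state might be hidden by making its output resemble that of a random decodable message. The next lemma limits this possibility. It rests on the commutativity of translations.

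\begin{lem}[Overlap of translates]\label{lem:overlap}
Let $P$ be a density, let $P_v=P(\cdot-\bm t_v)$ for $v$ in a finite set $G$, and let $P_G$ be their average. Let $\varepsilon$ be the minimum error probability in identifying a uniform $v\in G$ from a sample of $P_v$. Then for every $r>0$,
\[
\int\min\{P_G,rP\}\le\sqrt{2r\varepsilon+1/|G|}.
\]
\end{lem}
\begin{proof}
Let $d$ be an optimal decision rule and $\vartheta=\min\{1,rP/P_G\}$. Let $\bm N\sim P$ and uniform $v,v'\in G$ be independent. Since $rP\ge\vartheta P_G$ and $\vartheta\le1$,
\[
r\varepsilon\ge\E\big[\vartheta(\bm N+\bm t_v)\,\vartheta(\bm N+\bm t_{v'})\,\ind\{d(\bm N+\bm t_v+\bm t_{v'})\ne v'\}\big].
\]
The same bound holds with $v$ in place of the last $v'$. If $v\ne v'$, at least one of the two indicators equals one. Adding the two bounds and applying Jensen's inequality in $\bm N$ gives
\[
2r\varepsilon+\frac1{|G|}\ge\E\big[\vartheta(\bm N+\bm t_v)\vartheta(\bm N+\bm t_{v'})\big]\ge\Big(\int\vartheta P_G\Big)^2.\qedhere
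\]
\end{proof}

\subsection{A Single-User Bound}
\begin{lem}\label{lem:single}
Let $W$ have the prior $p$, and let $\by=\bc(W)+\bm N$, where $\bm N$ is independent of $W$ and has a density. Let $q(\cdot\mid\by)$ be any conditional law on $\{0,\dots,M\}$. Put $Q=q(W\mid\by)$ and $\mathsf v=\rho\sum_w\Var(Q\mid W=w)$. Then
\[
H(W\mid\by)\le\lambda\,\E\big[(1-Q)^2\ind\{W\ne0\}\big]+\frac\lambda2\mathsf v+\frac C\lambda .
\]
\end{lem}
\begin{proof}
Let $G=\{w\in[M]:\E[Q\mid W=w]\ge1/2\}$, $B=[M]\setminus G$ and $a=\rho|G|$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\prob(W\in G,\ Q<1/4)+\prob(W\in B,\ Q>3/4)\le16\mathsf v .
\end{equation}
For large $k$, all $J\ge M/\lambda^3$ and all $t\in[0,1]$,
\begin{equation}\label{eq:scalar}
\ln(1+Jt)\ge\lambda(2t-t^2)-4\ln\lambda\cdot\ind\{t>3/4\}.
\end{equation}
Indeed, $\ln(J/4)\ge\lambda-4\ln\lambda\ge\frac{15}{16}\lambda$. This covers $t\ge1/4$, and by concavity it gives $\ln(1+Jt)\ge2\lambda t$ for $t\le1/4$.

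Let $P_v$, $P_G$ and $\bar P$ be the densities of $\by$ given $W=v$, given $W\in G$, and unconditionally. For a state $v\notin G$, including $v=0$, let $O_v$ be the conditional entropy of the hypothesis in a test between $P_G$ and $P_v$ with priors $a$ and $1-a$. Then
\[
a\KL(P_G\|\bar P)+(1-a)\KL(P_v\|\bar P)=h(a)-O_v+\KL\big(aP_G+(1-a)P_v\,\|\,\bar P\big).
\]
Averaging over $v\notin G$ gives
\begin{equation}\label{eq:decomp}
\begin{split}
I(W;\by)={}&\big[a\ln|G|+h(a)\big]-aH(W\mid\by,W\in G)\\
&-\sum_{v\notin G}\frac{p_v}{1-a}O_v+\sum_{v\notin G}\frac{p_v}{1-a}\KL\big(aP_G+(1-a)P_v\,\|\,\bar P\big).
\end{split}
\end{equation}
If $a=0$, only the last sum is present. If $a=1$, both sums are absent. We bound the four terms in turn.

\emph{First term.} It equals $a\ln(1/\rho)+ag(a)\ge a\lambda$, since $a\le\alpha$.

\emph{Second term.} Put $\Gamma=\E[(1-Q)^2\ind\{W\in G\}]$. The weights $q(w\mid\by)+1/(M\lambda)$ sum to at most $1+1/\lambda$ over $G$. For $Q<1/4$, \eqref{eq:scalar} with $J=M\lambda$ gives $-\ln(Q+1/(M\lambda))\le\lambda(1-Q)^2+\ln\lambda$. For $Q\ge1/4$ we have $-\ln Q\le2(1-Q)\le\frac\lambda2(1-Q)^2+\frac2\lambda$. The cross-entropy bound and \eqref{eq:cheb} therefore give
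\[
aH(W\mid\by,W\in G)\le\frac{63}{64}\lambda\Gamma+16\Big(\frac\lambda{64}+\ln\lambda\Big)\mathsf v+\frac3\lambda .
\]

\emph{Third term.} Let $\varepsilon$ be the minimum error probability given $W\in G$. The rule that picks a message with $q(w\mid\by)>1/2$ shows that $a\varepsilon\le4\Gamma$. For $u>0$, Lemma \ref{lem:overlap} with $r=u/a$ and the trivial bound $u$ give
\[
\int\min\{aP_G,u(1-a)P_v\}\le\sqrt{2ua\varepsilon}+\min\{u,\sqrt\rho\}\le\sqrt u\,\big(\sqrt{8\Gamma}+\rho^{1/4}\big).
\]
Now use the identity
\[
x\ln\Big(1+\frac yx\Big)+y\ln\Big(1+\frac xy\Big)=\int_0^\infty\frac{\min\{x,uy\}}{u(1+u)}\,du
\]
with $x=aP_G$ and $y=(1-a)P_v$. We obtain $O_v\le\pi(\sqrt{8\Gamma}+\rho^{1/4})\le\lambda\Gamma/64+C/\lambda$.

\emph{Fourth term.} We claim that it is at least $\lambda\E[(2Q-Q^2)\ind\{W\in B\}]-64\mathsf v\ln\lambda-1/\lambda$. This is trivial if $1-a<\lambda^{-2}$. Otherwise take $J=M/\lambda^3$. For $v\in B$, the variational formula for relative entropy with test function $\ln(1+Jq(v\mid\cdot))$ bounds the divergence below by
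\[
(1-a)\,\E[\ln(1+JQ)\mid W=v]-J\,\E\,q(v\mid\by).
\]
So the fourth term is at least $\E[\ln(1+JQ)\ind\{W\in B\}]-\rho J/(1-a)$. The claim follows from \eqref{eq:cheb} and \eqref{eq:scalar}.

Substituting into \eqref{eq:decomp} gives
\[
I(W;\by)\ge\alpha\lambda-\lambda\,\E\big[(1-Q)^2\ind\{W\ne0\}\big]-\Big(\frac\lambda4+80\ln\lambda\Big)\mathsf v-\frac C\lambda .
\]
Since $H(W)=\alpha\lambda$, and $80\ln\lambda\le\lambda/4$ for large $k$, the lemma follows.
\end{proof}

\subsection{The General Case}
We use the subsystems of Section \ref{sec:prelim}, with the noise at level $s$ realized as a Brownian motion $\bm B_s$. Then $\by$ is $\by_{S,s}$ plus an independent vector. For the given decoder and $\ell\in S$, let $q(w\mid\by_{S,s})=\prob(\hW_\ell=w\mid\by_{S,s})$, and define
\[
Q_\ell=q(W_\ell\mid\by_{S,s})=\prob(\hW_\ell=W_\ell\mid W_S,\bm B_s),\qquad
R_\ell(S,s)=\lambda\,\E\big[(1-Q_\ell)^2\ind\{W_\ell\ne0\}\big].
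\]
Note that $R_\ell([L],1)\le\lambda\prob(\MD_\ell\cup\AUE_\ell)$. Define $\cD_\ell$ from this risk as before, and let $\cG_\ell=R_\ell(S,s)-R_\ell(S,s/2)$.

Removing user $j$ averages $Q_\ell$ over $W_j$. Halving $s$ averages it over one of the two i.i.d.\ halves of $\bm B_s$. Each operation lowers $R_\ell$ by $\lambda$ times the expected variance of $Q_\ell$ in that coordinate, on the event $W_\ell\ne0$. The Efron--Stein inequality \cite[Chapter 3]{blm} therefore gives $\lambda\mathsf v\le\cD_\ell+2\cG_\ell$. By Lemma \ref{lem:single}, with $\delta=C/\lambda$,
\begin{equation}\label{eq:X}
X:=\sum_{\ell\in S}(H_\ell-R_\ell-\delta)\le\frac12\sum_{\ell\in S}\cD_\ell+\sum_{\ell\in S}\cG_\ell .
\end{equation}

Let $\Delta=\cH-\sum_{\ell\in S}(R_\ell+\delta)$, and choose $(S,s)$ to maximize $\Delta+n\ln s$ over $S\subseteq[L]$ and $s\in\{1,\frac12,\frac14,\dots\}$. As in \eqref{eq:first}, $\sum_\ell\cD_\ell\le X$. The differential entropy of $\by_{S,s}$ increases with $s$, so $\cH(S,s)-\cH(S,s/2)\le\frac n2\ln2$. Comparison with $(S,s/2)$ then gives $\sum_\ell\cG_\ell\le\frac{3n}2\ln2$. Hence \eqref{eq:X} implies $X\le3n\ln2$. Finally, since $\cH\le\sum_\ell H_\ell$,
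\[
\Delta([L],1)\le\Delta(S,s)\le X\le3n .
\]
As $\lambda\ge k\ln2$, this proves the theorem. \qed

\section{Conclusion and Future Work}
We determined the minimum energy of the many-user GMAC with random activity at high user density, including its constant prefactor, for a fixed payload and a fixed weighted error rate. The optimal strategy switches off a fraction of the users and serves the rest with spatially coupled simplex codebooks. Under the unweighted total error and for large payloads, shared codewords do better, and the best possible saving is of order $1/k$ nats per user.

Several questions remain open. The converses hold at every density, but they are matched here only as $\mu\to\infty$, so the exact tradeoff at finite density is still unknown. The weight $\theta_0(\alpha)$ produced by the proof is large, and we have not optimized it. The exact result does not cover $\alpha>M/(M+1)$. Finally, we do not know the best constant in the $1/k$ term of Theorem \ref{thm:energy}(b).

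\end{document}
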